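# Twistor reconstruction and compact examples for strong QKT manifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study quaternionic Kähler manifolds with closed torsion (strong QKT manifolds) of dimension $4k\ge 8$. We show that the metric and Wess–Zumino two-form are locally equivalent to one cohomology class on the twistor space. Every quaternionic Kähler twistor space is locally shared by an infinite-dimensional family of such geometries with non-zero torsion, and complete examples exist for all $k\ge2$. On a compact strong QKT manifold, in contrast, the hypothesis that gives the twistor space its contact structure forces the torsion to vanish. We also prove that a compact eight-dimensional strong QKT manifold is quaternionic Kähler or locally HKT, and we construct compact sixteen-dimensional ones which are neither.

## 1. Introduction

In a two-dimensional sigma model with a Wess–Zumino term, extended supersymmetry reduces the holonomy of a metric connection whose torsion is a three-form $H$. Rigid (4,0) supersymmetry leads to hyper-Kähler geometry with torsion (HKT) [1]. Local (4,0) supersymmetry leads to QKT geometry, with holonomy in $Sp(k)\cdot Sp(1)$ [2,3]. The classical action requires $dH=0$, and the geometry is then called *strong*. We call a QKT manifold *proper* if it is neither quaternionic Kähler (QK) nor locally HKT.

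Howe, Opfermann and Papadopoulos [3] showed that, if $k\geq2$ and $dH$ is of type (2,2), the $Sp(1)$ curvature is given by one symmetric tensor $G$. The twistor space $Z$ then has a complex contact structure if $G$ is non-degenerate. If $G$ is positive, $Z$ is Kähler and there is an associated hyper-Kähler manifold. As Poon and Swann remark [4], $G$ is itself a QK metric. These structures are therefore those of Salamon [5] and Swann [6] for $G$, and they do not record the QKT metric or its torsion.

It has also been unclear whether proper manifolds satisfy these hypotheses. The examples of [3] are four-dimensional. For $k\ge2$ there are no proper examples with $dH$ of type (2,2) among homogeneous spaces with their canonical connection [7], or more generally with parallel torsion [8]. Integral criteria for a compact QKT manifold to be QK were given in [9]. We know of no earlier example of a proper strong QKT manifold with $k\geq2$.

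In this paper we prove the following for $k\ge2$.

- **Reconstruction.** A strong QKT structure, with a hermitian potential for $H$, is equivalent to its twistor space $Z$, its horizontal distribution $D$, and a positive real class in $H^1(Z,D^*)$. Such potentials exist locally. On every QK manifold there is locally an infinite-dimensional family of such classes with $H\neq0$.
- **Complete examples.** For every $k$ there is an infinite-dimensional family of complete proper strong QKT manifolds with non-degenerate $G$.
- **Rigidity.** On a compact proper strong QKT manifold, $G$ is negative semi-definite and $4\le\operatorname{rank}G\le4k-8$. In particular, the contact hypothesis of [3] never holds there, and there is no such manifold of dimension eight.
- **Compact examples.** In dimension sixteen there are compact proper strong QKT manifolds of infinitely many homotopy types.

The plan is as follows. Section two reduces the strong QKT conditions to linear equations, and section three gives the examples. Section four contains the twistor correspondence and section five the rigidity results. Section six lists what remains open. Some curvature computations are collected in the appendix.

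## 2. Strong QKT geometry

Let $M$ be connected, of dimension $4k\ge8$. Let $Q\subset\operatorname{End}TM$ be locally spanned by $I_1,I_2,I_3$ obeying the quaternion algebra, and put $I_0=1$. A tensor of rank two is *hermitian* if it is invariant under each $I_r$.

A QKT structure consists of a hermitian Riemannian metric $g$ and a connection $\nabla^{(+)}$ preserving $g$ and $Q$. Its torsion $H(X,Y,W)=g(T(X,Y),W)$ must be a three-form of type (2,1)+(1,2) for every complex structure in $Q$.

Locally $T_cM=T_{2k}\otimes T_2$, where $T_2$ is an $Sp(1)$ bundle with symplectic form $\epsilon$. We use frames $e_{ai}=e_a\otimes h_i$ with $\epsilon_{12}=1$; the $e_a$ need not be orthonormal. The spaces of (0,1) vectors of the complex structures in $Q$ are the spaces $T_{2k}\otimes y$, $0\ne y\in T_2$. Since $h_1$ can point in any direction, we shall often check identities for convenient values of $i,j$ only.

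A hermitian bilinear form has components $\kappa_{ab}\epsilon_{ij}$. It is symmetric if $\kappa_{ab}$ is skew, and it is a two-form if $\kappa_{ab}$ is symmetric. For any bilinear form $\phi$,
$$
\sum_{A=0}^3\phi(I_Ae_{ai},I_Ae_{bj})=2\epsilon_{ij}(\phi_{a1,b2}-\phi_{a2,b1}).\tag{1}
$$

We first pass to the torsion-free connection of Poon and Swann [4]. The type condition says that $H$ vanishes on each $T_{2k}\otimes y$. Hence
$$
H(e_a\otimes y,\,e_b\otimes y,\,e_c\otimes y')=\epsilon(y,y')\,y^iS_{ci,ab},\tag{2}
$$
with $S$ skew in $a,b$. Polarising the type condition shows that the cyclic sum of $S_{ai,bc}$ over $a,b,c$ vanishes.

Define $\nabla=\nabla^{(+)}-A$, where $A$ acts on $T_{2k}$ only and $A_{ai,b}{}^dg_{dc}=S_{bi,ac}$. The contribution of $A$ to the torsion is
$$
\epsilon_{jl}S_{bi,ac}-\epsilon_{il}S_{aj,bc}.\tag{3}
$$
Taking $(i,j,l)=(1,1,1),(1,1,2),(1,2,1)$ and using the cyclic identity, we see that (3) equals $H_{ai,bj,cl}$. So $\nabla$ is torsion-free.

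It is the only torsion-free connection inducing the given connection on $Q$. Indeed, the $(1,2,1)$ component of the torsion determines any difference of connections acting on $T_{2k}$ alone.

From $\nabla^{(+)}g=0$ we find $\nabla_{ai}g_{bc}=S_{bi,ac}-S_{ci,ab}=S_{ai,bc}$. Therefore
$$
\nabla_{ai}g_{bc}+\nabla_{bi}g_{ca}+\nabla_{ci}g_{ab}=0,\tag{4}
$$
$$
H_{a1,b1,c2}=\nabla_{c1}g_{ab}.\tag{5}
$$
In particular, $H=0$ if and only if $\nabla g=0$.

Conversely, let $\nabla$ be a torsion-free connection preserving $Q$, and let $g$ be a hermitian metric satisfying (4). With $S=\nabla g$, the same computation shows that $\nabla+A$ is a QKT connection with torsion (5). For HKT metrics, (4) is the closure condition used in [10].

We use one result from the appendix of [3]: *if $k\geq2$ and $dH$ is of type (2,2) for all $I_r$, then the curvature of $T_2$ has the form*
$$
R(e_{ai},e_{bj})h_l=-G_{ab}(\epsilon_{il}h_j+\epsilon_{jl}h_i),\qquad G_{ab}=-G_{ba}.\tag{6}
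$$
We call a torsion-free connection preserving $Q$ *admissible* if it satisfies (6), and we write $G$ for the real symmetric tensor $G_{ab}\epsilon_{ij}$. Such connections have hermitian Ricci tensor and have been studied in [11,12]. They satisfy
$$
\nabla G=0,\qquad \operatorname{Ric}_{(\mu\nu)}=2(k+2)G_{\mu\nu},\tag{7}
$$
as we recall in the appendix.

Thus $G$ has constant rank and signature, and a QKT manifold is locally HKT exactly when $G=0$. If $G$ is non-degenerate, it is a possibly indefinite QK metric with Levi-Civita connection $\nabla$. In our normalisation the Kähler hypothesis of [3] reads $G>0$.

Now put $\Delta_{ab}=\nabla_{a1}\nabla_{b2}-\nabla_{b1}\nabla_{a2}$. We show in the appendix that, for admissible $\nabla$ and any solution of (4), the form $dH$ is of type (2,2), with
$$
(dH)_{a1,b1,c2,d2}=-2\Delta_{ab}g_{cd}+4(G_{ab}g_{cd}-g_{ab}G_{cd}).\tag{8}
$$
For a real vector $X$, let $\Delta_X=\sum_A\nabla^2_{I_AX,I_AX}$. By (1), $\Delta_X=2X^{ai}X^{bj}\epsilon_{ij}\Delta_{ab}$ on $g$. So $dH=0$ if and only if
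$$
\Delta_Xg=4\big(G(X,X)\,g-g(X,X)\,G\big)\quad\text{for all }X.\tag{9}
$$

We conclude that *a strong QKT structure is the same as an admissible connection together with a positive definite solution of the linear equations (4) and (9).*

## 3. Examples

HKT metrics can be produced from a potential [13], and their conformal multiples are QKT [8]. We shall choose the potential and the conformal factor so that the torsion is closed.

On $\mathbb H^k$ let $I_r$ be left multiplication by the imaginary units. Let $\Delta^0_{ab}$ be the operator $\Delta_{ab}$ of the flat connection $\partial$. For a function $f$, the corresponding hermitian tensor is
$$
(\Delta^0f)(X,X)=\tfrac12\sum_A\partial^2f(I_AX,I_AX).
$$
Let $\sigma>0$ have constant hermitian Hessian, and let $u$ satisfy $\Delta^0_{ab}\Delta^0_{cd}u=0$. Then, wherever $g$ is positive definite,
$$
g=\sigma\,\Delta^0(u/\sigma)\quad\text{is strong QKT, with}\quad G=-\tfrac12\,\sigma\,\Delta^0(1/\sigma).\tag{10}
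$$
Its torsion is
$$
H=H^0+d\beta,\qquad \beta=\tfrac12\sum_A(d\sigma\circ I_A)\wedge\big(d(u/\sigma)\circ I_A\big),\tag{11}
$$
where $H^0$ is the three-form of type (2,1)+(1,2) with $H^0_{a1,b1,c2}=\partial_{c1}\Delta^0_{ab}u$. These formulae are proved in the appendix.

**Complete metrics with contact twistor space.** Take $\sigma=1-|q|^2$ on the unit ball. For $u=1$, (10) gives the complete quaternionic hyperbolic metric
$$
g_0(X,X)=4\sigma^{-1}|X|^2+\sigma^{-2}\sum_Ad\sigma(I_AX)^2 .
$$
For every $u$ we have $G=-\frac12g_0$, and
$$
g(X,X)=u\,g_0(X,X)+(\Delta^0u)(X,X)-\sigma^{-1}\sum_Adu(I_AX)\,d\sigma(I_AX).
$$
The Cauchy–Schwarz inequality gives
$$
|g-u\,g_0|\le\tfrac12\big(\sigma^{1/2}|du|+\sigma|\partial^2u|\big)\,g_0.\tag{12}
$$

Let $u=1+\operatorname{Re}P$, where $P$ is a non-constant $I_1$-holomorphic polynomial with small $C^2$ norm on the closed ball. Then $\Delta^0u=0$. By (12), $\frac12g_0\le g\le2g_0$, so $g$ is a complete strong QKT metric.

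Again by (12), the $g_0$-trace of $g$ has boundary values $4ku$. These determine the harmonic function $u$, so different $u$ give different metrics. They are also non-constant, so $\nabla g\neq0$ and $H\ne0$. This is the infinite-dimensional family announced in the introduction.

**Homogeneous metrics.** Write the coordinates of $\mathbb H^k$ as
$$
z=\rho+x_1\mathbf i+x_2\mathbf j+x_3\mathbf k,\qquad v_\alpha=t_\alpha+a_{\alpha1}\mathbf i+a_{\alpha2}\mathbf j+a_{\alpha3}\mathbf k,
$$
with $\alpha=1,\dots,k-1$. On the half-space $\rho>0$ take $\sigma=\rho$ and $u=1+\sum t_\alpha^2$. Then $H^0=0$. With $p_\alpha=t_\alpha/\rho$, equations (10) and (11) give
$$
g=\frac{|dz|^2}{\rho^2}+\sum_\alpha|dv_\alpha-p_\alpha dz|^2,\qquad
H=\sum_{\alpha,r}dp_\alpha\wedge dx_r\wedge da_{\alpha r},\qquad
G=-\frac{|dz|^2}{2\rho^2}.\tag{13}
$$
This is a proper strong QKT structure.

Consider the group $\mathcal S$ of transformations
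$$
z\mapsto\lambda z+\xi,\qquad v_\alpha\mapsto v_\alpha+\eta_\alpha\big(z+\tfrac12\xi\big)+C_\alpha,\tag{14}
$$
where $\lambda>0$, $\eta_\alpha\in\mathbb R$ and $\xi,C_\alpha\in\operatorname{Im}\mathbb H=\mathbb R^3$. It acts simply transitively on the half-space. The linear parts are real matrices, so the $I_r$ are preserved. Since $p_\alpha\mapsto(p_\alpha+\eta_\alpha)/\lambda$, the tensors (13) are preserved too.

The structure is therefore homogeneous and complete. This does not conflict with [7,8], where the torsion is parallel.

**Compact manifolds.** The metric (13) is a quaternionic analogue of Tricerri's metric on the Inoue surface $S^+$ [14]. For $k=4$ we can adapt Inoue's arithmetic construction of a quotient.

In this case $\xi,\eta\in\mathbb R^3$ and $C$ is a real $3\times3$ matrix. The subgroup $\mathcal N\subset\mathcal S$ with $\lambda=1$ has multiplication
$$
(\xi,\eta,C)(\xi',\eta',C')=\big(\xi+\xi',\ \eta+\eta',\ C+C'+\tfrac12(\eta\,\xi'^T-\eta'\xi^T)\big).\tag{15}
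$$
Conjugation by the dilation $z\mapsto\lambda z$ sends $(\xi,\eta,C)$ to $(\lambda\xi,\lambda^{-1}\eta,C)$.

Fix an integer $m\geq3$ and let $\lambda>1$ solve $\lambda^2-m\lambda+1=0$. Let $*$ be the Galois involution of $\mathfrak o=\mathbb Z[\lambda]$, so that $\lambda^*=\lambda^{-1}$. The map $c\mapsto(c,c^*)$ embeds $\mathfrak o$ as a lattice in $\mathbb R^2$. It follows that
$$
\Lambda=\{C\in M_3(\mathfrak o):\ C_{r\alpha}^*=-C_{\alpha r}\}
$$
is a lattice in $M_3(\mathbb R)$. Indeed, each pair of opposite off-diagonal entries runs over a lattice in $\mathbb R^2$, and each diagonal entry runs over a lattice in $\mathbb R$.

For $\xi,\xi'\in\mathfrak o^3$, the matrix with entries $\xi^*_\alpha\xi'_r-\xi'^*_\alpha\xi_r$ lies in $\Lambda$. By (15),
$$
\Gamma_0=\{(\xi,\xi^*,C):\ \xi\in\mathfrak o^3,\ C\in\tfrac12\Lambda\}
$$
is therefore a subgroup of $\mathcal N$. It meets the centre $\mathbb R^9$ in a lattice and projects onto a lattice in $\mathbb R^6$, so it is discrete and cocompact.

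The dilation by $\lambda$ normalises $\Gamma_0$, because $\lambda\mathfrak o=\mathfrak o$ and $(\lambda\xi)^*=\lambda^{-1}\xi^*$. Together they generate a discrete cocompact subgroup $\Gamma_m=\Gamma_0\rtimes\mathbb Z$ of $\mathcal S$. Hence *$\Gamma_m\backslash\mathcal S$ is a compact sixteen-dimensional proper strong QKT manifold.*

The commutators of $\Gamma_0$ span the centre of $\mathcal N$. So the abelianisation of $\Gamma_m$ is the sum of $\mathbb Z$ and a finite group which maps onto $(\mathfrak o/(\lambda-1)\mathfrak o)^3$. The latter has order $(m-2)^3$, and so infinitely many homotopy types occur.

## 4. Twistor Spaces

Let $\nabla$ be admissible, and let $\pi:Z=\mathbb P(T_2)\to M$ be the twistor space, which is a complex manifold [5,3]. We use homogeneous fibre coordinates $y^i$. The (0,1) vectors on $Z$ are spanned by $\partial/\partial\bar y^i$ and by the horizontal lifts of the vectors $e_a\otimes y$. We write
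$$
L_a=y^i\nabla_{ai}
$$
for covariant differentiation along these lifts.

Let $D$ be the bundle of horizontal (1,0) vectors. When $G$ is non-degenerate, $D$ is the contact distribution of [3]. At $[y]$ we have $D=T_{2k}\otimes(T_2/y)$, so
$$
D^*=\pi^*T_{2k}^*\otimes\mathcal O(-1).
$$
Sections of $D^*$ are thus functions $f_c(x,y)$, homogeneous of degree $-1$ in $y$.

By (6) and (A1) below, $R(e_a\otimes y,e_b\otimes y)$ annihilates both $y$ and $T_{2k}$. Hence $(L_a,\partial/\partial\bar y^i)$ is an integrable $\bar\partial$-operator on $D^*$, and $[L_a,L_b]f_c=0$ whenever $f_c$ is holomorphic along the fibres. Since $\nabla$ is torsion-free, this holomorphic structure is the one induced from $TZ$.

The fibration $Z\to M$ determines $Q$. The distribution $D$ determines the connection on $Q$, and hence $\nabla$. The metric and torsion are recovered as follows.

(i) $H^1(Z,D^*)$ is naturally isomorphic to the space of complex hermitian bilinear forms $\kappa$ on $M$ satisfying
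$$
\nabla_{ai}\kappa_{bc}=\nabla_{bi}\kappa_{ac}.\tag{16}
$$
The classes fixed by the real structure of $Z$ correspond to real $\kappa$. We call a real class *positive* if the symmetric part of the bilinear form $\kappa$ is positive definite.

(ii) Through $\kappa=g+\mathsf b$, the positive real classes correspond bijectively to pairs $(g,\mathsf b)$. Here $g$ is a strong QKT metric with associated connection $\nabla$, and $\mathsf b$ is a hermitian two-form with $H=d\mathsf b$.

(iii) Every strong QKT structure arises locally in this way.

(iv) Near any point of $M$, the connection $\nabla$ is associated with an infinite-dimensional family of strong QKT metrics with $H\neq0$.

Statement (i) is an instance of the Penrose transform for quaternionic manifolds [5,15]; we include its short proof. For rigid supersymmetry, where $G=0$, related descriptions of the couplings appear in [1,16].

To prove (i), associate with $\kappa$ the $D^*$-valued (0,1)-form $\alpha_\kappa$ obtained by restricting $\pi^*\kappa$ to $T^{0,1}Z\times D$. It vanishes on vertical vectors, and $\alpha_\kappa(e_a\otimes y)_c=\kappa_{ac}$. The only components of $\bar\partial\alpha_\kappa$ are $L_a\kappa_{bc}-L_b\kappa_{ac}$. So $\alpha_\kappa$ is closed exactly when (16) holds.

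Now let $\alpha$ be any closed $D^*$-valued (0,1)-form. Both $H^0$ and $H^1$ of $\mathcal O(-1)$ on $\mathbb{CP}^1$ vanish. There is therefore a unique section $f$ of $D^*$ such that $\alpha-\bar\partial f$ vanishes on vertical vectors. It is smooth, because in a local trivialisation it is obtained by inverting a fixed elliptic operator on the fibre.

The mixed components of $\bar\partial\alpha=0$ say that $(\alpha-\bar\partial f)(e_a\otimes y)_c$ is holomorphic in $y$. It has degree zero, so it is independent of $y$. Each class thus has exactly one representative $\alpha_\kappa$. The real structure covers the identity of $M$, so it acts by $\kappa\mapsto\bar\kappa$.

To prove (ii), note that $g_{ab}$ is the skew part of $\kappa_{ab}$ and $\mathsf b_{ab}$ is its symmetric part. The totally skew part of (16) is (4). Given (4), equation (16) reads
$$
\nabla_{a1}\mathsf b_{bc}-\nabla_{b1}\mathsf b_{ac}=\nabla_{c1}g_{ab}.
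$$
The left-hand side is $(d\mathsf b)_{a1,b1,c2}$, and $d\mathsf b$ is of type (2,1)+(1,2). By (5), this equation is $H=d\mathsf b$.

To show (iii) we need a local hermitian potential for $H$. We follow the argument used in [10] for HKT potentials. Write $H=d\beta$ near $x$, with $\beta$ real. Since $\pi^*H$ has no (0,3) part, $(\pi^*\beta)^{0,2}$ is $\bar\partial$-closed.

The fibre over $x$ is the union of two copies of $\mathbb C$. Each has a Stein neighbourhood, as does every Stein submanifold of a complex manifold [17]. By the Mayer–Vietoris sequence, $H^2(\cdot,\mathcal O)$ vanishes on the union of these two neighbourhoods. So $(\pi^*\beta)^{0,2}=\bar\partial\gamma$ over a smaller neighbourhood of $x$.

Since $H^1(\mathbb{CP}^1,\mathcal O)=0$, we may take $\gamma$ to vanish on vertical vectors. Then $\gamma(e_a\otimes y)$ is holomorphic of degree one in $y$, so $\gamma=(\pi^*\phi)^{0,1}$ for a complex one-form $\phi$ on the base. The form $\beta-d\phi$ has no (0,2) part for any complex structure in $Q$, and is therefore hermitian. Its real part is the required $\mathsf b$.

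It remains to show (iv). Fix a point of $Z$ over $x$. Choose holomorphic coordinates $(\zeta,w^1,\dots,w^{2k})$ centred there, with $\zeta$ restricting to a coordinate on the fibre. Near this point $\Sigma=\{\zeta=0\}$ is the image of a local section $[o]$ of $\pi$. Let $w$ be a linear combination of the $w^a$, let $s$ be a local holomorphic section of $D^*$, and put
$$
f=w^{n+1}s/\zeta,\qquad n\ge0.
$$

On each nearby fibre there is a unique meromorphic section $F$ of $D^*$ with the same principal part as $f$ at $\Sigma$ and no other pole. It has the form
$$
F_c=\frac{\ell^{\,n+1}\,\tilde s_c}{\epsilon(o,y)},\qquad \ell=w\circ[o].
$$
Here $\tilde s_c$ is smooth on the base, and $\tilde s_c(x)$ can be prescribed by the choice of $s$.

By Cauchy's formula, $F-f$ is smooth across $\Sigma$. As $L_af=0$, the function $\kappa_{ac}=L_aF_c$ has no pole. It is holomorphic of degree zero in $y$, so it is a tensor on the base. It satisfies (16) because $[L_a,L_b]F_c=0$.

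Since $w$ is holomorphic on $\Sigma$, we have $d\ell(e_a\otimes y)=w_a\,\epsilon(o,y)$, where $w_a(x)$ can be prescribed by the choice of $w$. At points $x'$ near $x$,
$$
\kappa_{ac}=(n+1)\,\ell^{\,n}\,w_a\tilde s_c+O(|x'-x|^{n+1}).\tag{17}
$$
Sums of solutions with $n=0$ take any value at $x$. So there is a real solution whose symmetric part $g$ is positive definite near $x$.

For $n\geq1$, choose $w_{[a}\tilde s_{c]}\ne0$ at $x$. Since $d\ell$ and $d\bar\ell$ are independent, the metric part of $\kappa+\bar\kappa$ vanishes at $x$ to order exactly $n$. These tensors are linearly independent, and any finite combination of them can be added to $g$ without affecting positivity near $x$. Using the one with $n=1$ we can arrange $\nabla g\ne0$ at $x$, that is, $H\neq0$. This proves (iv).

In particular, (iv) applies to the Levi-Civita connection of any QK metric. Locally, then, the contact, Kähler and hyper-Kähler manifolds that [3] attaches to proper strong QKT manifolds are exactly those attached to QK metrics with non-zero scalar curvature and the corresponding signature.

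## 5. QK structures from compact QKT manifolds

Let $M$ be a compact strong QKT manifold with $k\ge2$. We shall show the following.

(i) If $G$ is non-degenerate, then $H=0$ and $g$ is a constant multiple of $G$.

(ii) If $G(Y,Y)>0$ for a single vector $Y$, then $G$ is positive definite, so (i) applies.

(iii) If $G$ is negative semi-definite, its kernel cannot have dimension four.

The rank of $G$ is a multiple of four. So these statements give $G\le0$ and $4\le\operatorname{rank}G\le4k-8$ when $M$ is proper, which is impossible for $k=2$.

To prove (i), put $w=\frac1{4k}\operatorname{tr}(G^{-1}g)$. Since $G$ is parallel, (9) gives
$$
\Delta_Xw=4\big(w\,G(X,X)-g(X,X)\big).\tag{18}
$$
At a minimum of $w$ the left-hand side is non-negative, so $wG\ge g$ there. Hence $G$ is definite at that point, and so everywhere.

Summing (18) over an orthonormal basis of the Riemannian metric $\pm G$ shows that $w$ is harmonic. It is therefore constant, and (18) becomes $g=wG$. Thus $\nabla g=0$ and $H=0$.

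To prove (ii), let $\lambda>0$ be the maximum of $G(Y,Y)$ over all $g$-unit vectors, attained by $Y$ at the point $x$. The tensor $\lambda g-G$ is positive semi-definite on $M$.

Transport $Y$ parallelly along the $\nabla$-geodesic through $x$ with tangent $X$. The function $(\lambda g-G)(Y,Y)$ has a minimum at $x$. Since $\nabla G=0$, this gives $(\nabla^2_{X,X}g)(Y,Y)\geq0$ for every $X$. By (9),
$$
0\le(\Delta_Xg)(Y,Y)=4\big(G(X,X)-\lambda\,g(X,X)\big).
$$
So $G$ is positive definite at $x$, and hence everywhere.

To prove (iii), we construct a vector field with constant negative divergence. We use two identities, valid for every symmetric hermitian tensor $U^{\mu\nu}$:
$$
U^{\mu\nu}\nabla_\mu g_{\nu\rho}=\tfrac14U^{\mu\nu}\nabla_\rho g_{\mu\nu},\tag{19}
$$
$$
U^{\mu\nu}\nabla_\mu\nabla_\nu g=(U^{\mu\nu}G_{\mu\nu})\,g-(U^{\mu\nu}g_{\mu\nu})\,G.\tag{20}
$$
For (19), write $U=U^{ab}\epsilon^{ij}$ with $\epsilon^{12}=1$, and $\rho=cl$. The two sides are $-U^{ab}\nabla_{al}g_{bc}$ and $\frac12U^{ab}\nabla_{cl}g_{ab}$, which agree by (4). Identity (20) follows from (9), because $U$ is a linear combination of tensors $\sum_AI_AX\otimes I_AX$.

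Suppose that $K=\ker G$ has dimension four. It is parallel and $Q$-invariant, and $-G$ is a parallel metric on $TM/K$. Let $V^{\mu\nu}$ be the inverse of $g|_K$. Let $P^{\mu\nu}$ be the inverse of $-G$ on the $g$-orthogonal complement $K^\perp$. Both are symmetric hermitian tensors on $M$.

Let $\varpi$ be the product of the volume densities of $g$ on $K$ and of $-G$ on $TM/K$. Put
$$
\tau_\lambda=\tfrac12V^{\mu\nu}\nabla_\lambda g_{\mu\nu},\qquad w=P^{\mu\nu}g_{\mu\nu}.
$$
Then $\nabla\varpi=\tau\otimes\varpi$.

Along a curve, take a parallel frame adapted to $K\oplus K^\perp$ at the initial point. The projection of a vector $Y$ to $K^\perp$ is $Y^\mu-V^{\mu\alpha}g_{\alpha\beta}Y^\beta$. Differentiating at the initial point gives
$$
\begin{aligned}
\nabla_\lambda V^{\mu\nu}&=-V^{\mu\alpha}(\nabla_\lambda g_{\alpha\beta})V^{\beta\nu},\\
\nabla_\lambda P^{\mu\nu}&=-V^{\mu\alpha}(\nabla_\lambda g_{\alpha\beta})P^{\beta\nu}-P^{\mu\alpha}(\nabla_\lambda g_{\alpha\beta})V^{\beta\nu}.
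\end{aligned}
$$
In particular $dw=P^{\mu\nu}\nabla g_{\mu\nu}$. Contracting and using (19), we obtain
$$
\nabla_\mu V^{\mu\nu}=-\tfrac12V^{\mu\nu}\tau_\mu,\qquad
\nabla_\mu P^{\mu\nu}=-\tfrac12P^{\mu\nu}\tau_\mu-\tfrac14V^{\mu\nu}\partial_\mu w.\tag{21}
$$

Because $K$ has dimension four, every symmetric hermitian form on $K$ is a multiple of $g|_K$. So $(\nabla_\mu g)|_K=\frac12\tau_\mu\, g|_K$, and
$$
\nabla_\mu\tau_\nu=\tfrac12V^{\alpha\beta}\nabla_\mu\nabla_\nu g_{\alpha\beta}-\tfrac12\tau_\mu\tau_\nu .
$$
We have $V^{\mu\nu}G_{\mu\nu}=0$, $V^{\mu\nu}g_{\mu\nu}=4$ and $P^{\mu\nu}G_{\mu\nu}=-4(k-1)$. Hence (20) gives
$$
V^{\mu\nu}\nabla_\mu\tau_\nu=-\tfrac12V(\tau,\tau),\qquad
P^{\mu\nu}\nabla_\mu\tau_\nu=-8(k-1)-\tfrac12P(\tau,\tau).\tag{22}
$$

The divergence of a vector field $J$ with respect to $\varpi$ is $\nabla_\mu J^\mu+\tau_\mu J^\mu$. From (21) and (22),
$$
\operatorname{div}(V\tau)=0,\qquad \operatorname{div}(P\tau)=-8(k-1)-\tfrac14V(dw,\tau).
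$$
Therefore
$$
\operatorname{div}\big(P\tau+\tfrac14w\,V\tau\big)=-8(k-1).\tag{23}
$$
On a compact manifold this contradicts the divergence theorem, and (iii) follows.

As a check, consider the non-compact metric (13) with $k=2$. The vector field in (23) is $4\rho\,\partial_\rho$ at fixed $x,p,a$, and $\varpi\propto\rho^{-3}d\rho\,d^3x\,dp\,d^3a$. Its divergence is indeed $-8$.

## 6. Concluding Remarks

For $k\geq2$, the twistor space of a strong QKT manifold and its horizontal distribution encode a torsion-free connection. The sigma model couplings are an additional linear datum, a class in $H^1(Z,D^*)$. Proper solutions exist locally for every admissible connection with $G\ne0$, and complete ones exist in every dimension.

For compact strong QKT manifolds, the contact, Kähler and hyper-Kähler constructions of [3] apply only when the torsion vanishes. Compact proper targets nevertheless exist, with degenerate $G$, as the quotients of (13) show.

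The least dimension of a compact proper strong QKT manifold with $k\geq2$ is thus twelve or sixteen. We have not decided which, and we have no compact examples above dimension sixteen. Our compact examples are conformal to HKT metrics locally, and we do not know whether this must be so in general.

## Appendix

Here we derive (7), (8), (10) and (11).

**Curvature.** Let $\nabla$ be admissible. Write the curvature of $T_{2k}$ as
$$
R(e_{ai},e_{bj})e_c=(\epsilon_{ij}F_{abc}{}^d+Y_{abij,c}{}^d)\,e_d,
$$
with $F$ symmetric in $a,b$ and $Y$ symmetric in $i,j$. Apply the first Bianchi identity to $e_{a1},e_{b1},e_{c2}$ and use (6). The $h_2$ component gives $Y_{ab11}=0$, so $Y=0$. The $h_1$ component gives
$$
F_{bca}{}^d-F_{cab}{}^d=2G_{ab}\delta_c^d-G_{bc}\delta_a^d-G_{ca}\delta_b^d .
$$
Equivalently,
$$
R(e_{ai},e_{bj})e_c=\epsilon_{ij}\big(\Psi_{abc}{}^de_d-G_{ac}e_b-G_{bc}e_a\big),\tag{A1}
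$$
with $\Psi$ symmetric in $a,b,c$. Taking a trace,
$$
\operatorname{Ric}_{bj,cl}=\epsilon_{jl}\big(2(k+2)G_{bc}-\Psi_{abc}{}^a\big).
$$

Write (6) as $-G_{ab}M_{ij}$. The second Bianchi identity on the same three vectors is
$$
(\nabla_{a1}G_{bc}+\nabla_{b1}G_{ca})M_{12}+(\nabla_{c2}G_{ab})M_{11}=0.
$$
The endomorphisms $M_{11}$ and $M_{12}$ are independent, so $\nabla G=0$. This proves (7).

**The form $dH$.** Abbreviate $\nabla_a=\nabla_{a1}$ and $\nabla'_a=\nabla_{a2}$. On tensors with only $T_{2k}$ indices, (A1) shows that $[\nabla_a,\nabla_b]=0$ and that $K_{ab}=[\nabla_a,\nabla'_b]$ is symmetric. Hence also $\Delta_{ab}=\nabla'_b\nabla_a-\nabla'_a\nabla_b$.

By (2), $H_{a1,b1,c2}=\nabla_cg_{ab}$ and $H_{a2,b2,c1}=-\nabla'_cg_{ab}$. The component $(dH)_{a1,b1,c1,d1}$ vanishes by the type of $H$. By (4),
$$
(dH)_{a1,b1,c1,d2}=\sum_{\mathrm{cyc}(abc)}\nabla_a\nabla_dg_{bc}=\nabla_d\sum_{\mathrm{cyc}(abc)}\nabla_ag_{bc}=0 .
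$$
So $dH$ is of type (2,2). Its remaining component is
$$
(dH)_{a1,b1,c2,d2}=-\Delta_{ab}g_{cd}-\Delta_{cd}g_{ab}.\tag{A2}
$$

Now $\nabla_a\nabla'_b-\nabla'_a\nabla_b=\Delta_{ab}+K_{ab}$. By (4), the cyclic sum of $(\Delta_{ab}+K_{ab})g_{cd}$ over $b,c,d$ therefore vanishes. From (A1),
$$
K_{ab}g_{cd}=-\Psi_{abc}{}^eg_{ed}-\Psi_{abd}{}^eg_{ce}+G_{ac}g_{bd}+G_{bc}g_{ad}+G_{ad}g_{cb}+G_{bd}g_{ca}.
$$
In the cyclic sum the $\Psi$ terms cancel, and the others give the cyclic sum of $-2(G_{ab}g_{cd}-g_{ab}G_{cd})$. Thus
$$
X_{abcd}=\Delta_{ab}g_{cd}-2(G_{ab}g_{cd}-g_{ab}G_{cd})
$$
is skew in each pair and has vanishing cyclic sum over $b,c,d$. As for a Riemann tensor, it follows that $X_{abcd}=X_{cdab}$. So (A2) equals $-2X_{abcd}$, which is (8). Positivity of $g$ was not used.

**The ansatz.** On $\mathbb H^k$ put $\Upsilon=-d\sigma/\sigma$. Define a connection on $T_{2k}^*$ and $T_2^*$ by
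$$
\begin{aligned}
\nabla_{ai}\phi_b&=\partial_{ai}\phi_b-\Upsilon_{bi}\phi_a-\tfrac12\Upsilon_{ai}\phi_b,\\
\nabla_{ai}\psi_j&=\partial_{ai}\psi_j-\Upsilon_{aj}\psi_i+\tfrac12\Upsilon_{ai}\psi_j.
\end{aligned}\tag{A3}
$$
It preserves $\epsilon$. On one-forms it differs from $\partial$ by $-\Upsilon_{aj}\phi_{bi}-\Upsilon_{bi}\phi_{aj}$, which is symmetric, so it is torsion-free.

Let $f=u/\sigma$ and $\gamma_{ab}=\Delta^0_{ab}f$, so that $g_{ab}=\sigma\gamma_{ab}$. Write $f_a=\partial_af$ and $f'_a=\partial'_af$, and similarly for $\sigma$. The hypothesis on $\sigma$ says that $\partial_a\sigma_b=0$ and that $s_{ab}=\partial_a\sigma'_b$ is constant and skew. From (A3),
$$
\nabla_cg_{ab}=\sigma\,\partial_c\gamma_{ab}+2\sigma_c\gamma_{ab}-\sigma_a\gamma_{bc}-\sigma_b\gamma_{ca}.\tag{A4}
$$
The cyclic sum of (A4) vanishes. So $g$ is QKT, with torsion given by (A4).

By (1), the two-form in (11) has components $\beta_{ab}=\sigma_af'_b-\sigma'_af_b+\sigma_bf'_a-\sigma'_bf_a$. The product rule gives
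$$
\begin{aligned}
\partial_c\Delta^0_{ab}u={}&\sigma\partial_c\gamma_{ab}+\sigma_c\gamma_{ab}+\sigma_a\partial_cf'_b-\sigma_b\partial_cf'_a+W_{abc},\\
\partial_a\beta_{bc}-\partial_b\beta_{ac}={}&\sigma_c\gamma_{ab}-\sigma_a\partial_bf'_c+\sigma_b\partial_af'_c-W_{abc},
\end{aligned}
$$
where
$$
W_{abc}=2s_{ab}f_c+s_{cb}f_a-s_{ca}f_b+\sigma'_b\partial_cf_a-\sigma'_a\partial_cf_b .
$$
The sum of the two lines is (A4), which proves (11). By (8) for the flat connection, $dH^0$ is of type (2,2) with components $-2\Delta^0_{ab}\Delta^0_{cd}u=0$. Hence $dH=0$, and $\nabla$ is admissible wherever $g$ is positive definite.

Finally, by (6) the coefficient of $\psi_1$ in $[\nabla_a,\nabla_b]\psi_2$ is $2G_{ab}$. Computing it from (A3), we find
$$
2G_{ab}=-(\partial_a\Upsilon_{b2}-\partial_b\Upsilon_{a2})-(\Upsilon_{a1}\Upsilon_{b2}-\Upsilon_{b1}\Upsilon_{a2})=-\sigma\,\Delta^0_{ab}(1/\sigma).
$$
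This completes the proof of (10).
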